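\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}
 {\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\N}{\mathbb N_0}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Al}{\operatorname{Al}}

\title{Computing Quasi-Isometries Between Hyperbolic Groups\\ and Between Automatic Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

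\begin{abstract}
This paper determines how hard it can be to compute a quasi-isometry between two hyperbolic groups. The main result is the construction of a hyperbolic group $G$ and, for every infinite recursive binary tree $T$, a hyperbolic group $G_T$ such that an oracle computes a quasi-isometry from $G$ to $G_T$ iff it computes an infinite branch of $T$. No other classes of oracles arise from quasi-isometric groups with solvable word problem. In particular, there are quasi-isometric hyperbolic groups with no recursive quasi-isometry between them. The corresponding separation for recursive strings is due to Celine, Gao, Jain, Lou, Stephan and Wu (2024). We also answer their open question on automatic domains of exponential growth: over the domain of all words, a quasi-isometric reduction between automatic colourings can always be replaced by an automatic one.
\end{abstract}

\section{Introduction}

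A quasi-isometry is a map between metric spaces that changes distances by at most a fixed factor and a fixed additive error, and whose image comes uniformly close to every point. Rounding, for instance, is a quasi-isometry from $\mathbb R$ to $\mathbb Z$. Any two word metrics on a finitely generated group are quasi-isometric, and the study of groups up to quasi-isometry is a central part of geometric group theory. Its basic examples are Gromov's hyperbolic groups \cite{Gromov87}, whose Cayley graphs have uniformly thin triangles.

Khoussainov and Takisaka \cite{KT17,KT22} carried the notion over to infinite strings and began its recursion-theoretic study. They asked whether a quasi-isometric reduction between recursive strings can always be chosen recursive. Celine, Gao, Jain, Lou, Stephan and Wu \cite{CGJLSW} showed that it cannot. Their proof takes an infinite recursive tree without recursive branches and writes its levels, one after another, into a string.

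For groups the question has a different character. A recursive string can hold new information at every scale. A Cayley graph looks the same from every vertex, and a finitely presented group is given by finitely many local rules. Algebraic sources of quasi-isometries, such as isomorphisms between subgroups of finite index, yield only recursive maps. The question also matters in symbolic dynamics. Cohen \cite{Cohen17} encoded quasi-isometries as points of subshifts of finite type, and Barbieri and Carrasco-Vargas \cite{BC24} and Barbieri and Bitar \cite{BB25} use computable quasi-isometries to transfer Medvedev degrees of subshifts. We know of no published pair of quasi-isometric groups with solvable word problem that admits no recursive quasi-isometry.

The present work shows that such pairs exist among hyperbolic groups, and describes all the degrees of difficulty that occur. Call the class of oracles computing a quasi-isometry between two groups their \emph{spectrum}. The main result is that the spectra of quasi-isometric pairs of hyperbolic groups are exactly the classes of oracles computing a branch of a given infinite recursive binary tree. One of the two groups can be fixed in advance, and the lower bound holds even for quasi-isometric embeddings. For one pair, finding a quasi-isometry is exactly as hard as finding a complete consistent extension of Peano arithmetic. For another, a quasi-isometry can be computed by tossing coins but not deterministically.

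The proof turns the branches of a tree into the solutions of a translation-invariant linear problem on a group, then into isomorphisms of graphs, and finally into quasi-isometries. It draws on several known ideas. Linear equations are encoded in graphs in the manner of Cai, F\"urer and Immerman \cite{CFI92}. We pass to a hyperbolic group by a Higman-type embedding \cite{BORS02} and the Rips construction \cite{Rips82}. The idea of making a boundary rigid through the $2$-spheres that it contains comes from M.~Kapovich and Kleiner \cite{KK00}.

We also settle the automata-theoretic problem left open in \cite{CGJLSW}. That paper shows that quasi-isometric reducibility agrees with its automatic version over regular domains of linear growth. It separates the two over all domains of superlinear polynomial growth and over one domain of exponential growth, and asks whether they can be separated over every domain of exponential growth. The answer is negative: they agree over the domain of all words on a finite alphabet.

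\section{Notation}

We refer to \cite{Odifreddi89} for recursion theory, to \cite{BH99} for hyperbolic groups and to \cite{Serre80} for groups acting on trees. The set of nonnegative integers is $\N$, and $\FF$ is the field with two elements. A \emph{binary tree} is a prefix-closed set $T\subseteq\{0,1\}^*$. A \emph{branch} is always infinite, and $[T]$ is the set of branches of $T$. Let $T_e$ consist of the strings $\sigma$ such that the $e$-th program rejects no prefix of $\sigma$ in fewer than $|\sigma|$ steps. The trees $T_e$ are non-empty and uniformly recursive, and $[T_e]=[T]$ whenever the $e$-th program decides the tree $T$.

A finitely generated group carries a left-invariant word metric. Its elements are given to, and returned by, algorithms as words in the generators. We write $F(V)$ for the free group on $V$ and $\cd$ for cohomological dimension. A subgroup $P$ of $H$ is \emph{malnormal} if $P\cap yPy^{-1}=1$ for all $y\in H\setminus P$. The boundary of a hyperbolic group $G$ is $\partial G$, and $\partial B\subseteq\partial G$ is the limit set of a subset $B\subseteq G$.

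\section{Quasi-Isometries and Their Spectra}

\begin{definition}
Let $C\geq1$. A map $f$ between metric spaces is a \emph{$C$-quasi-isometric embedding} if
\[
\tfrac1C\,d(x,y)-C\leq d(f(x),f(y))\leq C\,d(x,y)+C
\]
for all $x,y$. It is a \emph{$C$-quasi-isometry} if, in addition, every point of the target is within distance $C$ of the image. We omit $C$ when its value does not matter.
\end{definition}

\begin{definition}[Spectrum]
For a class $\mathcal P$ of functions, $\Sp(\mathcal P)$ is the class of oracles that compute a member of $\mathcal P$. For finitely generated groups $G$ and $G'$, the \emph{spectrum} $\Sp(G,G')$ is the class of oracles that compute a quasi-isometry from $G$ to $G'$.
\end{definition}

Two classes have the same spectrum iff they have the same Muchnik degree. The following proposition limits the spectra that groups can have.

\begin{proposition}\label{prop:upper}
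If $G$ and $G'$ are quasi-isometric finitely generated groups with solvable word problem, then $\Sp(G,G')=\Sp([T])$ for some infinite recursive binary tree $T$.
\end{proposition}

\begin{proof}
For an integer $C\geq 1$, let $\mathcal P_C$ be the class of $C$-quasi-isometries $f$ with $f(1)=1$. Such an $f$ satisfies $|f(g)|\leq C|g|+C$, and $d(f(g),g')\leq C$ implies $|g|\leq C(|g'|+2C)$. Hence $\mathcal P_C$ is a recursively bounded $\Pi^0_1$ class, uniformly in $C$. The union $\mathcal S$ of these classes is $\Sigma^0_2$. Every quasi-isometry has a translate in $\mathcal S$, so $\Sp(\mathcal S)=\Sp(G,G')$.

Simpson's Embedding Lemma \cite[Lemma 3.3]{Simpson07} states that if $\mathcal S$ is $\Sigma^0_3$ and $\mathcal P\subseteq\{0,1\}^\omega$ is a non-empty $\Pi^0_1$ class, then $\Sp(\mathcal S\cup\mathcal P)=\Sp([T])$ for an infinite recursive binary tree $T$. Apply it with $\mathcal P$ a binary coding of a non-empty $\mathcal P_C$.
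\end{proof}

We use the \v{S}varc--Milnor lemma and the stability of quasi-geodesics freely. Recall also that a finitely generated subgroup of a hyperbolic group is quasiconvex iff it is undistorted, and that a quasi-isometric embedding between hyperbolic groups induces a continuous injection of their boundaries \cite{BH99}. The other results from group theory that we need are as follows.

\begin{fact}\label{fact:embed}
\begin{enumerate}[(a)]
\item Every finitely generated group with solvable word problem is an undistorted subgroup of a finitely presented group with solvable word problem \cite{BORS02}.
\item Every finitely presented group is the quotient of a torsion-free hyperbolic group $\Gamma$ with $\cd\Gamma\leq2$ by a normal subgroup that is finitely generated as a group \cite{Rips82}.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:hyp}
\begin{enumerate}[(a)]
\item Every non-cyclic torsion-free hyperbolic group has a malnormal quasiconvex free subgroup of rank two \cite{Kapovich99}.
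\item Consider a finite graph of hyperbolic groups whose edge groups are undistorted in the adjacent vertex groups. Suppose that there is a bound on the lengths of the paths in the Bass--Serre tree that are fixed pointwise by a non-trivial element. Then the fundamental group is hyperbolic, and the vertex groups are quasiconvex in it \cite{BF92,Kapovich01}.
\item Quasiconvex subgroups $B,B'$ of a hyperbolic group satisfy $\partial B\cap\partial B'=\partial(B\cap B')$ \cite{GMRS98}.
\item A torsion-free hyperbolic group $Q$ satisfies $\dim\partial Q=\cd Q-1$ \cite{BM91}.
\end{enumerate}
\end{fact}

\section{Recursive Quasi-Isometries Between Hyperbolic Groups}

This section proves that every spectrum allowed by Proposition~\ref{prop:upper} occurs within a single quasi-isometry class.

\begin{theorem}\label{thm:main}
There is a torsion-free hyperbolic group $G$ with the following property. From a program for an infinite recursive binary tree $T$, one can compute a finite presentation of a torsion-free hyperbolic group $G_T$ such that, for every oracle $Z$, the following are equivalent:
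\begin{enumerate}[(a)]
\item $Z$ computes a branch of $T$;
\item $Z$ computes a quasi-isometry from $G$ to $G_T$;
\item $Z$ computes a quasi-isometric embedding of one of $G,G_T$ into the other.
\end{enumerate}
Moreover, $G$ and $G_T$ act freely and cocompactly on the same connected, locally finite graph.
\end{theorem}

Here is the plan of the proof. Any two quasi-isometries between the same groups differ, up to bounded error, by a self-quasi-isometry, while the branches of a tree need have no such symmetry. We therefore replace branches by labellings of $T$ with elements of $\FF$ in which the root has label $1$ and each label is the sum of the labels of the children. These labellings form an affine space. Every branch gives a labelling, and every labelling gives a branch by following the label $1$.

Section~\ref{sec:dec} transfers this linear problem to a hyperbolic group without changing its difficulty. Section~\ref{sec:graphs} restates it as the problem of finding an isomorphism between two graphs. Section~\ref{sec:groups} builds a hyperbolic group from each graph, and Section~\ref{sec:rigid} shows that every quasi-isometric embedding between the groups computes an isomorphism between the graphs.

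\subsection{From Trees to Decompositions}\label{sec:dec}

\begin{definition}[Decomposition]
Let $L_0,L_1,L_2$ be subgroups of a group $K$. A \emph{decomposition} of a function $c\colon K\to\FF$ over these subgroups is a map $\phi=(\phi_0,\phi_1,\phi_2)\colon K\to\FF^3$ such that $\phi_0+\phi_1+\phi_2=c$ and each $\phi_i$ is constant on every coset $gL_i$. The function $c$ is \emph{periodic} if it factors through a homomorphism from $K$ to a finite group.
\end{definition}

A periodic function on a finitely generated group has a finite description. Note also that a decomposition remains one when a constant vector with coordinate sum $0$ is added to it.

\begin{proposition}\label{prop:dec}
There are a torsion-free hyperbolic group $\Gamma$ with $\cd\Gamma\leq2$, finitely generated subgroups $M_0,M_1,M_2$, and periodic functions $c_e\colon\Gamma\to\FF$ with descriptions computable from $e$, such that an oracle computes a decomposition of $c_e$ over $M_0,M_1,M_2$ iff it computes a branch of $T_e$.
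\end{proposition}

\begin{proof}
All the trees $T_e$ will be encoded in one group, and $c_e$ will select one of them. We start with a free group of infinite rank and improve it in stages.

\medskip\noindent\textbf{Selecting a tree.}
Let $\Phi=F(s,t)$, let $p_0,p_1,\dots$ be the primes, and put $z_e=t^{p_e}st^{-p_e}$. Let $\Phi$ act on the left of $\mathbb Z/p_e\times\FF$ as follows: $t$ adds $1$ to the first coordinate, and $s$ swaps $(0,0)$ with $(0,1)$ and fixes the other points. Let $\lambda_e(\omega)$ be the second coordinate of $\omega\cdot(0,0)$. The element $z_d$ fixes $(0,0)$ if $d\neq e$ and sends it to $(0,1)$ if $d=e$. So $\lambda_e\colon\Phi\to\FF$ is periodic, and
\begin{equation}\label{eq:switch}
\lambda_e(z_e)\neq\lambda_e(1),\qquad
\lambda_e(\omega z_d)=\lambda_e(\omega)\quad\text{for all $\omega\in\Phi$ and $d\neq e$.}
\end{equation}
Each group below comes with a homomorphism $\pi$ to $\Phi$. On each of them we put
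\[
c_{e,\omega}(g)=\lambda_e(\omega\pi(g)),\qquad\text{so that}\qquad
c_{e,\omega}(gg')=c_{e,\omega\pi(g)}(g').
\]

\medskip\noindent\textbf{Encoding the trees.}
A \emph{node} is a pair $(e,\sigma)$ with $\sigma\in T_e$. Give each node a \emph{type} in $\mathbb Z/3$: roots have type $0$, and if $(e,\sigma)$ has type $i$, then its children $(e,\sigma0)$ and $(e,\sigma1)$, where present, have types $i+1$ and $i+2$. Form a recursive list $N_0,N_1,\dots$ of finite sets of nodes with the following entries:
\begin{itemize}
\item the entry $N_0=\emptyset$;
\item for each $e$, an entry $N_{\rho(e)}$ consisting of the root of $T_e$;
\item for each node, a further entry consisting of that node and its children.
\end{itemize}
Every entry has at most one node of each type. Write $j\sim_i j'$ if $N_j$ and $N_{j'}$ have the same node of type $i$ or both have none. Let $F$ be free on $h_1,h_2,\dots$, put $h_0=1$, and let
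\[
L_i=\langle h_j^{-1}h_{j'}: j\sim_i j'\rangle\leq F .
\]
Define $\pi\colon F\to\Phi$ by $\pi(h_{\rho(e)})=z_e$ for every $e$, and $\pi(h_j)=1$ for all other $j$.

\begin{claim}\label{clm:free}
On $F$, every decomposition of $c_{e,1}$ over $L_0,L_1,L_2$ computes a branch of $T_e$. Every branch of $T_e$ computes a decomposition of $c_{e,\omega}$, uniformly in $\omega$.
\end{claim}

\begin{claimproof}
Let $\phi$ decompose $c_{e,1}$. For a node $\nu$ of type $i$, put $\mu(\nu)=\phi_i(h_j)+\phi_i(1)$, where $\nu\in N_j$. By the definition of $L_i$, this does not depend on $j$. If $N_j$ has no node of type $i$, then $j\sim_i0$ and $\phi_i(h_j)+\phi_i(1)=0$. Therefore
\[
\sum_{\nu\in N_j}\mu(\nu)=c_{e,1}(h_j)+c_{e,1}(1).
\]
By \eqref{eq:switch}, the right side is $1$ for $j=\rho(e)$ and $0$ otherwise. So $\mu$ takes the value $1$ at the root of $T_e$, and every node with value $1$ has a child with value $1$. Following these children gives a branch.

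Conversely, fix a branch of $T_e$ and write $c=c_{e,\omega}$. Define $\xi(j)\in\FF^3$ by letting $\xi_i(j)=1$ iff $N_j$ contains a node of type $i$ on this branch. Then $\xi(0)=0$, the bit $\xi_i(j)$ depends only on the $\sim_i$-class of $j$, and the coordinate sum of $\xi(j)$ is $1$ iff $j=\rho(e)$. Put $\epsilon(g)=c(gh_{\rho(e)})+c(g)$. By \eqref{eq:switch},
\[
c(gh_j)=c(g)+\epsilon(g)\bigl(\xi_0(j)+\xi_1(j)+\xi_2(j)\bigr)\qquad\text{for all $g$ and $j$.}
\]
As the Cayley graph of $F$ is a tree, there is a unique map $\phi$ with $\phi(1)=(c(1),0,0)$ and
\[
\phi(gh_j)=\phi(g)+\epsilon(g)\xi(j)\qquad\text{for all $g$ and $j$.}
\]
It is computed from the branch and $\omega$ along reduced words. The last two displays show that its coordinate sum is $c$. If $j\sim_i j'$, then $\phi_i(gh_j)=\phi_i(gh_{j'})$ for every $g$, so $\phi_i$ is constant on the cosets of $L_i$.
\end{claimproof}

\noindent\textbf{Finite generation.}
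Fix $i$, and let $\bar\jmath$ be the least element of the $\sim_i$-class of $j$. The elements $b_j=h_{\bar\jmath}^{-1}h_j$ with $j\neq\bar\jmath$ generate $L_i$. Together with the $h_{\bar\jmath}$ for $\bar\jmath\neq0$, they form a free basis of $F$. Let $L_i'$ be a copy of $F(x,y)\times\Phi$, and embed $L_i$ in $L_i'$ by
\[
b_j\longmapsto(y^jxy^{-j},\pi(b_j)).
\]
Let $\Lambda$ be obtained by amalgamating $F$ with $L_i'$ along $L_i$ for $i=0,1,2$. The projections $L_i'\to\Phi$ extend $\pi$ to $\Lambda$.

Every index is linked to $0$ by a sequence of the relations $\sim_i$. Indeed, $\rho(e)\sim_10$; the entry formed by a root and its children shares that root with $N_{\rho(e)}$; and the entry of any other node shares that node with the entry of its parent. Thus the $L_i$ generate $F$, and so $\Lambda$ is generated by the three finitely generated groups $L_i'$.

The explicit bases show that membership in $L_i$ is decidable both in $F$ and in $L_i'$, and that elements of $L_i$ can be rewritten effectively from either group to the other. By the normal form theorem for amalgams, $\Lambda$ has solvable word problem. Its Bass--Serre tree has the cosets of $F$ and of the $L_i'$ as vertices and the cosets of the $L_i$ as edges. Normal forms also let us decide equality of vertices and compute the path from the root $F$ to any vertex.

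\begin{claim}\label{clm:glue}
On $\Lambda$, every branch of $T_e$ computes a decomposition of $c_{e,\omega}$ over $L_0',L_1',L_2'$, uniformly in $\omega$.
\end{claim}

\begin{claimproof}
Represent each coset of $F$ by its length-lexicographically first word $g$. Claim~\ref{clm:free}, applied to $\omega\pi(g)$, gives a decomposition on $gF$. Together these form a decomposition $\phi$ of $c_{e,\omega}$ over $L_0,L_1,L_2$.

We now correct $\phi$ on each coset $B\neq F$ of $F$, by recursion on its distance from the root. Let the path from the root end with the vertices $B',E,B$, where $E$ is a coset of $L_i'$, and suppose that $B'$ has been treated. The sets $B'\cap E$ and $B\cap E$ are cosets of $L_i$, so $\phi_i$ is constant on each. If the constants differ, add $1$ to both $\phi_i$ and $\phi_{i+1}$ throughout $B$.

The result is still a decomposition over the $L_i$. Each of its values is computed along a finite path. Every coset $E$ of $L_i'$ is the union of the edges at $E$, and on each of these $\phi_i$ now has the value that it has on the edge towards the root. So $\phi_i$ is constant on $E$.
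\end{claimproof}

\noindent\textbf{Finite presentation and hyperbolicity.}
By Fact~\ref{fact:embed}(a), $\Lambda$ is an undistorted subgroup of a finitely presented group $K_1$ with solvable word problem. Membership in $\Lambda$ is then decidable by a bounded search. Put $K=K_1\times\Phi$ and embed $\Lambda$ in $K$ by $g\mapsto(g,\pi(g))$. Membership remains decidable, and the second projection extends $\pi$ to $K$. Fact~\ref{fact:embed}(b) gives a surjection $q\colon\Gamma\to K$ with finitely generated kernel. Define
\[
M_i=q^{-1}(L_i'),\qquad c_e=c_{e,1}\circ q .
\]
The $M_i$ are finitely generated, and $c_e$ is periodic with a description computable from $e$.

Given a branch of $T_e$, represent each coset of $\Lambda$ in $K$ by its first word $g$, and apply Claim~\ref{clm:glue} with $\omega=\pi(g)$ on that coset. Since $L_i'\leq\Lambda$, this decomposes $c_{e,1}$ on $K$. Composing with $q$ decomposes $c_e$. Conversely, a decomposition of $c_e$ is constant on the cosets of $\ker q$. It therefore descends to $K$ and restricts to a decomposition of $c_{e,1}$ on $F$. Words for the $h_j$ can be computed from $j$, so Claim~\ref{clm:free} yields a branch recursive in the given decomposition.
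\end{proof}

\subsection{From Decompositions to Graphs}\label{sec:graphs}

\begin{definition}
A \emph{weighted graph} $X=(V,w)$ consists of a non-empty set $V$ and a symmetric function $w\colon V\times V\to\N$ such that $w(u,u)=0$ and the \emph{degree} $\sum_v w(u,v)$ is finite for each $u$. Its \emph{edges} are the pairs of positive weight. It is \emph{triangle-connected} if every vertex and every edge lies in a triangle, and any two triangles are joined by a sequence of triangles in which consecutive ones share an edge. Isomorphisms are required to preserve weights.
\end{definition}

Let $\Gamma$ and the $M_i$ be as in Proposition~\ref{prop:dec}. Fix a finite symmetric generating set $S\not\ni1$ of $\Gamma$ such that $S\cap M_i$ generates $M_i$ for each $i$. For a periodic $c\colon\Gamma\to\FF$, let $X(c)$ have the vertex set
\[
\{(\gamma,x)\in\Gamma\times\FF^3: x_0+x_1+x_2=c(\gamma)\}.
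\]
The four vertices with first coordinate $\gamma$ form a \emph{fibre}. The weight between distinct vertices $(\gamma,x)$ and $(\gamma',x')$ is
\[
\begin{cases}
3&\text{if $\gamma=\gamma'$;}\\
2&\text{if $\gamma^{-1}\gamma'\in S\cap M_i$ and $x_i\neq x_i'$ for some $i$;}\\
1&\text{if $\gamma^{-1}\gamma'\in S$ and the previous case does not apply;}\\
0&\text{otherwise.}
\end{cases}
\]
This graph is recursive, since the sets $S\cap M_i$ are fixed and finite. We write $X(0)$ for the graph of the zero function.

\begin{lemma}\label{lem:graph}
The graph $X(c)$ is triangle-connected, and all vertices of $X(0)$ have the same degree. An oracle computes an isomorphism from $X(0)$ to $X(c)$ iff it computes a decomposition of $c$ over $M_0,M_1,M_2$.
\end{lemma}

\begin{proof}
Two adjacent fibres span a complete graph on eight vertices. Every edge lies in such a complete graph, and two of them with a common fibre have a common triangle. As $S$ generates $\Gamma$, triangle-connectedness follows. Left translations and additions of constant vectors with coordinate sum $0$ act transitively on the vertices of $X(0)$, so all its degrees are equal.

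If $\phi$ decomposes $c$, then $(\gamma,x)\mapsto(\gamma,x+\phi(\gamma))$ is an isomorphism. Conversely, an isomorphism $\theta$ preserves weight $3$, so it maps fibres onto fibres. The set $\Gamma\times\{(0,0,0)\}$ meets each fibre of $X(0)$ once and spans no edge of weight $2$. Its image has the same properties in $X(c)$. The image is therefore the graph of a decomposition of $c$, whose values can be found from $\theta$ by search.
\end{proof}

\subsection{From Graphs to Hyperbolic Groups}\label{sec:groups}

\begin{definition}
A pair $(X,\Delta)$ is \emph{admissible} if $X=(V,w)$ is a triangle-connected weighted graph, $\Delta$ is a torsion-free hyperbolic group with $\cd\Delta\leq2$, and $\Delta$ acts on $X$ by automorphisms, freely on $V$ and with finitely many orbits.
\end{definition}

We fix a set $V_0$ of orbit representatives and code vertices by pairs in $\Delta\times V_0$. The weights and the lists of neighbours are then recursive.

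Let $H$ be the fundamental group of a fixed closed hyperbolic $3$-manifold, so that $\partial H$ is a $2$-sphere. By Fact~\ref{fact:hyp}(a), fix $a,b\in H$ that freely generate a malnormal quasiconvex subgroup.

An \emph{arc} of $X$ from $u$ to $v$ is a triple $r=(u,v,m)$ with $1\leq m\leq w(u,v)$. For each arc, take a copy $H_r$ of $H$ and amalgamate it with $F(V)$ by identifying $a$ with $u$ and $b$ with $v$. Write $P_r=\langle u,v\rangle$ for the amalgamated subgroup and $A=A(X)$ for the resulting group. The group $\Delta$ acts on $A$ by permuting the vertices and the copies of $H$. Define
\[
G(X,\Delta)=A\rtimes\Delta .
\]
Until Section~\ref{sec:finish}, we abbreviate $G(X,\Delta)$ to $G$, and use primes for a second admissible pair.

The Bass--Serre tree $\mathcal B$ of $A$ has \emph{central} vertices $gF(V)$, \emph{outer} vertices $gH_r$ and edges $gP_r$, where $g\in A$. Let $o$ be the central vertex $F(V)$. The actions of $A$ and $\Delta$ combine to an action of $G$ on $\mathcal B$ whose quotient is a finite star. We write $G_x$ for the stabiliser of a vertex or edge $x$. Then $G_o=F(V)\rtimes\Delta$. Since $\Delta$ acts freely on arcs, the vertex $H_r$ has stabiliser $H_r$, and the edge joining it to $o$ has stabiliser $P_r$.

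\begin{lemma}\label{lem:hyp}
A non-trivial element of $G$ fixes at most one central vertex. The group $G$ is torsion-free and hyperbolic, all vertex and edge stabilisers are quasiconvex, and $\dim\partial G_o\leq1$.
\end{lemma}

\begin{proof}
The path between two central vertices contains two edges at a common outer vertex. By malnormality, their stabilisers intersect trivially. This proves the first statement, and shows that no non-trivial element fixes a path of length three.

The group $G_o$ is isomorphic to $F(V_0)*\Delta$. It is thus torsion-free and hyperbolic with $\cd G_o\leq2$, and $\dim\partial G_o\leq1$ by Fact~\ref{fact:hyp}(d). Write its elements as $g\delta$ with $g\in F(V)$ and $\delta\in\Delta$. Right multiplication by a generator of $\Delta$ leaves $g$ unchanged, and right multiplication by an element of $V_0^{\pm1}$ changes $g$ by one letter. So the length of $g\in F(V)$ in $G_o$ is at least its length over $V$. Hence $P_r$ is undistorted in $G_o$, and it is undistorted in $H_r$ by choice. Fact~\ref{fact:hyp}(b) gives hyperbolicity and quasiconvexity. Finally, an element of finite order fixes a vertex of $\mathcal B$ and is therefore trivial.
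\end{proof}

\begin{lemma}\label{lem:flex}
If $\theta\colon X\to X'$ is an isomorphism, then $G$ and $G'$ act freely and cocompactly on the same connected, locally finite graph, and $\theta$ computes a quasi-isometry from $G$ to $G'$.
\end{lemma}

\begin{proof}
Fix a finite symmetric set of non-trivial generators of $H$. Let $Y(X)$ be the graph on $A\times V$ in which $(g,u)$ is joined to $(g,v)$ for each neighbour $v$ of $u$, and to $(gy,u)$ for each generator $y$ of a copy $H_r$ such that $r$ starts at $u$. This graph is locally finite. It is connected because $X$ is connected and the $H_r$ generate $A$. The group $G$ acts on it freely and cocompactly by
\[
g_1\delta\cdot(g,u)=(g_1\,\delta(g),\delta(u)).
\]
So an orbit map $G\to Y(X)$ is a quasi-isometry. A quasi-inverse sends a vertex to the unique $g\in G$ for which it lies in $g\cdot(\{1\}\times V_0)$. Both maps are recursive on words.

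The graph $Y(X)$ does not depend on $\Delta$. Renaming vertices and arcs by $\theta$ gives an isomorphism $Y(X)\to Y(X')$ recursive in $\theta$. Composing it with the maps above gives the required quasi-isometry.
\end{proof}

\subsection{Recovering the Graph}\label{sec:rigid}

For an outer vertex $x$, the set $\Sph_x=\partial G_x$ is a $2$-sphere. We write $\Sph_r$ for $\partial H_r$. The limit set of an edge stabiliser is a Cantor set, so distinct outer vertices have distinct spheres by Fact~\ref{fact:hyp}(c). The first step is to show that there are no other spheres.

\begin{lemma}\label{lem:spheres}
Every subset $\Sph$ of $\partial G$ homeomorphic to the $2$-sphere is $\Sph_x$ for some outer vertex $x$.
\end{lemma}

\begin{proof}
Fix a Cayley graph of $G$, and consider the Lipschitz map $p\colon G\to\mathcal B$ given by $p(g)=go$. An edge $\varepsilon$ divides $\mathcal B$ into two half-trees. Call their preimages $U,U'\subseteq G$ the \emph{sides} of $\varepsilon$; both are non-empty. Let $W_\varepsilon$ be the set of elements of $G$ that have a neighbour on the other side.

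We have $g\in W_\varepsilon$ iff $g^{-1}\varepsilon$ lies on one of the finitely many segments $[o,yo]$ with $y$ a generator or its inverse. So $W_\varepsilon$ is a finite union of cosets $G_\varepsilon g$. It is therefore quasiconvex, with limit set $\partial G_\varepsilon$. The quasiconvexity constant is uniform in $\varepsilon$, since $W_{g\varepsilon}=gW_\varepsilon$ and there are finitely many orbits of edges. A geodesic can leave and re-enter a side only through $W_\varepsilon$, so the sides are uniformly quasiconvex too. Every geodesic from $U$ to $U'$ meets $W_\varepsilon$, and hence
\[
\partial U\cup\partial U'=\partial G,\qquad \partial U\cap\partial U'\subseteq\partial G_\varepsilon .
\]
A closed, totally disconnected subset of a $2$-sphere has connected and dense complement \cite[Chapter IV]{HW41}. Applied to $\Sph\cap\partial G_\varepsilon$, this shows that $\Sph$ lies in the limit set of exactly one side. Call this side $U_\varepsilon$, and direct $\varepsilon$ towards the corresponding half-tree.

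Let $E\subseteq G$ be the set of vertices on geodesic lines with both ends in $\Sph$. By uniform quasiconvexity there is an $R$ such that $E$ lies in the $R$-neighbourhood of $U_\varepsilon$ for every $\varepsilon$. Along an infinite directed path in $\mathcal B$, the sets $p(U_\varepsilon)$ would move arbitrarily far from any fixed point of $p(E)$. As $p$ is Lipschitz, no such path exists. So there is a vertex $x$ at which all edges point inwards.

Let $g\in E$. Either $p(g)=x$, or $g\notin U_\varepsilon$ for some edge $\varepsilon$ at $x$, in which case $g$ is within distance $R$ of $W_\varepsilon$. There are finitely many $G_x$-orbits of edges at $x$. So the union of $p^{-1}(x)$ and the sets $W_\varepsilon$ for these edges is a finite union of cosets $G_xg'$. Thus $E$ lies in a bounded neighbourhood of $G_x$, and $\Sph\subseteq\partial G_x$. By the dimension bound in Lemma~\ref{lem:hyp}, $x$ is outer. No proper subset of a $2$-sphere is homeomorphic to it, so $\Sph=\Sph_x$.
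\end{proof}

For $u\in V$, write $\partial u$ for the two-point set $\partial\langle u\rangle$. The next lemma describes how the spheres meet.

\begin{lemma}\label{lem:meet}
\begin{enumerate}[(a)]
\item For distinct arcs $r,r'$, the set $\Sph_r\cap\Sph_{r'}$ has exactly two points iff the arcs have exactly one common endpoint $u$. In this case it is $\partial u$.
\item If $g\in A$ and $g\,\partial u$ meets $\partial v$, then $u=v$ and $g\in\langle u\rangle$.
\item For $u\neq v$, exactly $2w(u,v)$ of the spheres contain $\partial u\cup\partial v$.
\item If the pairwise intersections of three spheres are three distinct two-point sets, then these sets are $g\,\partial u_1,g\,\partial u_2,g\,\partial u_3$ for some $g\in A$ and some triangle $u_1u_2u_3$ of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Fact~\ref{fact:hyp}(c) and the first statement of Lemma~\ref{lem:hyp} throughout.

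(a) The group $H_r\cap H_{r'}=P_r\cap P_{r'}$ is free on the common endpoints of the two arcs.

(b) There is a non-trivial element $gu^mg^{-1}=v^n$. It fixes both $go$ and $o$, so $go=o$ and $g\in F(V)$. In a free group with basis $V$, this equation forces $u=v$ and $g\in\langle u\rangle$.

For the remaining parts, consider a neighbour $gH_r$ of $o$, where $g\in F(V)$. Associate with it the subtree spanned by $gP_r$ in the Cayley tree of $F(V)$. An element fixing both $o$ and $gH_r$ lies in $gP_rg^{-1}$ and preserves this subtree. If the element is non-trivial, its axis therefore lies in the subtree.

(c) Suppose that $\Sph_x$ contains $\partial u\cup\partial v$. Then non-trivial powers of $u$ and $v$ fix $x$. They also fix $o$, so $x$ is a neighbour $gH_r$ of $o$. Its subtree contains the axes of $u$ and $v$, so $1,u,v\in gP_r$. Hence $x=H_r$, where $r$ is one of the $2w(u,v)$ arcs between $u$ and $v$. Each of these arcs does give a sphere containing $\partial u\cup\partial v$.

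(d) Any two of the three outer vertices are fixed by a common non-trivial element, so they are at distance two. The three vertices thus have a common neighbour. After translating by an element of $A$, this neighbour is $o$. The three associated subtrees meet pairwise, since any two contain a common axis. Pairwise intersecting subtrees of a tree, finite in number, have a common vertex. After translating by an element of $F(V)$, this vertex is $1$. The spheres are now $\Sph_{r_1},\Sph_{r_2},\Sph_{r_3}$ for three arcs, and by (a) these arcs run along the three sides of a triangle.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $(X,\Delta)$ and $(X',\Delta')$ be admissible, and suppose that all vertices of $X$ and $X'$ have one and the same degree. Then every quasi-isometric embedding $f\colon G\to G'$ computes an isomorphism $\theta\colon X\to X'$.
\end{proposition}

\begin{proof}
Let $\bar f\colon\partial G\to\partial G'$ be the continuous injection induced by $f$. By Lemma~\ref{lem:spheres}, it sends each sphere $\Sph_x$ onto one of the corresponding spheres in $\partial G'$.

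\begin{claim}\label{clm:theta}
There are $g\in A'$ and an isomorphism $\theta\colon X\to X'$ such that $\bar f(\partial u)=g\,\partial\theta(u)$ for all $u\in V$.
\end{claim}

\begin{claimproof}
Let $\tau$ be a triangle of $X$, and choose an arc along each side. By Lemma~\ref{lem:meet}(a) and (b), their spheres meet pairwise in the three distinct sets $\partial u$ with $u\in\tau$. Apply Lemma~\ref{lem:meet}(d) to the images of these spheres. It gives $g_\tau\in A'$ and an injection $\theta_\tau\colon\tau\to V'$ with $\bar f(\partial u)=g_\tau\,\partial\theta_\tau(u)$ for $u\in\tau$.

If triangles $\tau$ and $\tau'$ share an edge $uv$, then Lemma~\ref{lem:meet}(b) gives
\[
g_\tau^{-1}g_{\tau'}\in\langle\theta_\tau(u)\rangle\cap\langle\theta_\tau(v)\rangle=1 .
\]
As $X$ is triangle-connected, all $g_\tau$ equal one element $g$. By Lemma~\ref{lem:meet}(b) again, the maps $\theta_\tau$ combine to an injection $\theta\colon V\to V'$.

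Distinct spheres have distinct images, so $w'(\theta(u),\theta(v))\geq w(u,v)$ by Lemma~\ref{lem:meet}(c). Since $u$ and $\theta(u)$ have the same degree, all these inequalities are equalities, and every neighbour of $\theta(u)$ lies in the image of $\theta$. As $X'$ is connected, $\theta$ is onto.
\end{claimproof}

It remains to compute $\theta$. Replacing $f$ by $g^{-1}f$, assume that $g=1$. For $v=\delta(v_0)$ with $v_0\in V_0$ and $\delta\in\Delta$, let
\[
\ell_v=\{\delta v_0^n:n\in\mathbb Z\}\subseteq G,
\]
and define $\ell_{v'}\subseteq G'$ for $v'\in V'$ in the same way. These are translates of finitely many quasi-geodesics, and the ends of $\ell_v$ form the set $\partial v$. By Claim~\ref{clm:theta} and the stability of quasi-geodesics, there is an integer $R$, independent of $v$, such that $f(\ell_v)$ lies within distance $R$ of $\ell_{\theta(v)}$. If $v'\neq\theta(v)$, then $f(\ell_v)$ and $\ell_{v'}$ have disjoint limit sets. Hence
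\[
v'\neq\theta(v)\iff d(f(y),\ell_{v'})>R\ \text{ for some $y\in\ell_v$.}
\]
Whether a given element is within distance $R$ of $\ell_{v'}$ is decidable by a bounded search, because $G'$ has solvable word problem and the lines are uniform quasi-geodesics. So the relation $v'\neq\theta(v)$ is recursively enumerable in $f$.

Give the algorithm the number $R$ and one value of $\theta$. If $\theta(u)$ is known and $v$ is a neighbour of $u$, then $\theta(v)$ is one of the finitely many neighbours of $\theta(u)$. It is found by waiting until all the others have been excluded. Since $X$ is connected, this computes $\theta$ from $f$.
\end{proof}

\subsection{The Spectra of Hyperbolic Groups}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ and $c_e$ be as in Proposition~\ref{prop:dec}. Let $\Gamma_e$ be the kernel of the given homomorphism to a finite group through which $c_e$ factors. With the actions by left translation, the pairs $(X(0),\Gamma)$ and $(X(c_e),\Gamma_e)$ are admissible. The two codings of their vertices, from Sections~\ref{sec:graphs} and~\ref{sec:groups}, can be converted into each other recursively. If the $e$-th program decides $T$, put
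\[
G=G(X(0),\Gamma),\qquad G_T=G(X(c_e),\Gamma_e).
\]
Both groups are torsion-free and hyperbolic by Lemma~\ref{lem:hyp}. From $e$ one computes a presentation of $\Gamma_e$ by the Reidemeister--Schreier method, together with representatives of its orbits of vertices and arcs. This gives the finite star of groups for $G_T$, and hence a finite presentation.

A branch of $T$ computes a decomposition of $c_e$ by Proposition~\ref{prop:dec}, and thus an isomorphism $X(0)\to X(c_e)$ by Lemma~\ref{lem:graph}. Lemma~\ref{lem:flex} now gives (a)~$\Rightarrow$~(b). Since $T$ has a branch, it also gives the last sentence of the theorem. The implication (b)~$\Rightarrow$~(c) is trivial.

Assume (c). We have just seen that $X(c_e)$ is isomorphic to $X(0)$, so all vertices of the two graphs have the same degree. By Proposition~\ref{prop:rigid}, $Z$ computes an isomorphism between them in one direction, and hence also its inverse. By Lemma~\ref{lem:graph} and Proposition~\ref{prop:dec}, $Z$ computes a branch of $T$.
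\end{proof}

Together with Proposition~\ref{prop:upper}, the theorem gives a complete list of spectra.

\begin{corollary}
For a non-empty class $\mathcal C$ of oracles, the following are equivalent:
\begin{enumerate}[(a)]
\item $\mathcal C$ is the spectrum of two hyperbolic groups;
\item $\mathcal C$ is the spectrum of two finitely generated groups with solvable word problem;
\item $\mathcal C=\Sp([T])$ for an infinite recursive binary tree $T$.
\end{enumerate}
\end{corollary}

\begin{corollary}
Let $G$ be the group of Theorem~\ref{thm:main}. Among the hyperbolic groups quasi-isometric to $G$ there are:
\begin{enumerate}[(a)]
\item a group $G'$ such that $\Sp(G,G')$ consists of the oracles computing a complete consistent extension of Peano arithmetic, and neither group has a recursive quasi-isometric embedding into the other;
\item a group $G''$ such that almost every oracle computes a quasi-isometry from $G$ to $G''$, but no such quasi-isometry is recursive;
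\item infinitely many groups, no two of which admit a recursive quasi-isometry.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), the complete consistent extensions form a non-empty $\Pi^0_1$ class without recursive members. For (b), take $T$ such that $[T]$ has positive measure and contains only Martin-L\"of random sequences. Every such sequence has a suffix in $[T]$ \cite{Kucera85}. For (c), a recursive quasi-isometry has a recursive quasi-inverse, found by search. So if there is one from $G_T$ to $G_{T'}$, then $\Sp([T])=\Sp([T'])$. There are infinitely many Muchnik degrees of non-empty $\Pi^0_1$ subsets of $\{0,1\}^\omega$ \cite{BS04}.
\end{proof}

\section{Automatic Quasi-Isometric Reductions}

We now turn to strings, in the setting of \cite{CGJLSW}. An infinite regular domain $D$ is identified with $\N$ through its length-lexicographic order. An \emph{automatic colouring} is a map from $D$ to a finite set with regular colour classes. We write $\alpha\leq_{qi}\beta$ if there is a quasi-isometry $f\colon\N\to\N$ with $\beta\circ f=\alpha$. If $f$ can be chosen so that its graph is accepted by a synchronous finite automaton, then $\alpha$ is \emph{aqi-reducible} to $\beta$.

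\begin{definition}
An \emph{$M$-chain} from $\alpha$ to $\beta$ is an infinite sequence of points $(x_t,y_t)\in\N^2$, starting at $(0,0)$, such that for every $t$:
\begin{enumerate}[(a)]
\item $x_{t+1}-x_t$ and $y_{t+1}-y_t$ lie between $1$ and $M$;
\item every colour of $\alpha$ on $[x_t,x_{t+1})$ occurs in $\beta$ on $[y_t,y_{t+1})$.
\end{enumerate}
\end{definition}

Any colour-preserving map that sends each $[x_t,x_{t+1})$ into $[y_t,y_{t+1})$ is a quasi-isometry. Khoussainov and Takisaka \cite{KT17} proved the converse under the name of componentwise reducibility: if $\alpha\leq_{qi}\beta$, then there is an $M$-chain for some $M$.

Let $D=\Sigma^*$ with $|\Sigma|=k\geq2$. A set of tuples of numbers is \emph{$k$-recognisable} if its base-$k$ representations, padded with leading zeros, form a regular language. We use the following standard facts \cite{BHMV94,Frougny92}. Recognisability is unchanged when $k$ is replaced by a power of $k$, and it is preserved by first-order definitions using addition. Equality of values is regular for digit strings over any finite sets of nonnegative digits, so the values of a regular language over such digits form a recognisable set. By Cobham's theorem \cite{Cobham72}, a colouring with $k$-recognisable classes is obtained by colouring the letters of a fixed point of a $k$-uniform morphism.

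If the letters of $\Sigma$ are read as the digits $1,\dots,k$, then each word represents its own position in $D$. So automatic colourings have recognisable classes. Also, a quasi-isometry with recognisable graph is automatic: the words for $x$ and $f(x)$ differ in length by a bounded amount, so an automaton can move the padding to the right.

\begin{theorem}\label{thm:auto}
Let $\Sigma$ be a finite alphabet with at least two letters, and let $\alpha,\beta$ be automatic colourings of $\Sigma^*$. Then $\alpha\leq_{qi}\beta$ iff $\alpha$ is aqi-reducible to $\beta$.
\end{theorem}

\begin{proof}
Only the forward direction needs proof, so fix an $M$-chain from $\alpha$ to $\beta$. We first find, at every scale, intervals of $\beta$ in which the chain can be moved freely. We then move it so that it regularly visits points with both coordinates divisible by $k^n$. Finally, the pigeonhole principle gives a self-similar chain.

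\medskip\noindent\textbf{Good blocks.}
Write $\alpha$ and $\beta$ as colourings of fixed points $\mathbf a$ and $\mathbf b$ of one $k$-uniform morphism $\sigma$, using the disjoint union of two alphabets. Some power of the Boolean incidence matrix of $\sigma$ is idempotent. Replacing $\sigma$ and $k$ by this power, we may assume that the set $\Al(a)$ of letters in $\sigma^m(a)$ is the same for all $m\geq1$. Then $\Al(a')\subseteq\Al(a)$ whenever $a'\in\Al(a)$.

Call a letter $a$ \emph{good} if $\Al(a')=\Al(a)$ for all $a'\in\Al(a)$. Every word $\sigma(a)$ contains a good letter, namely any $a'\in\Al(a)$ for which $\Al(a')$ is minimal. If $a$ is good and $m\geq1$, then $\sigma^m(a)$ is a concatenation of words of length $k$ that each contain all of $\Al(a)$. So every factor of length $2k$ contains all letters of $\sigma^m(a)$.

An \emph{$m$-block} is an interval $[jk^m,(j+1)k^m)$ with $j\geq1$. On it, $\mathbf b$ reads $\sigma^m(\mathbf b(j))$. The block is \emph{good} if $\mathbf b(j)$ is good. Every $(m+1)$-block contains a good $m$-block. Since $j\geq1$, each block lies in only finitely many others. So every good block lies in a maximal good block, and the maximal good blocks are disjoint.

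\medskip\noindent\textbf{Moving the chain.}
The following claim treats one coordinate at a time.

\begin{claim}\label{clm:param}
Let $M'\geq8k$ and $h\geq 0$, and let $x,x'$ be integers with $8k\cdot k^h\leq x'-x\leq M'k^h$. There is an integer-valued map $\psi$ on $\{1,\dots,3k^h-1\}$ that starts at $x$, ends at $x'$, has increments between $2k$ and $M'$, and satisfies $k^n\mid\psi(t)$ whenever $n\leq h$ and $k^n\mid t$.
\end{claim}

\begin{claimproof}
Put $\psi(1)=x$. Suppose that $n<h$ and that $\psi(k^n)$ is defined and divisible by $k^n$. Extend $\psi$ linearly to $[k^n,k^{n+1}]$, using the integer slope $s\in[2k,3k)$ with $s\equiv\psi(k^n)/k^n\pmod k$. Then $\psi(k^{n+1})=\psi(k^n)+s(k-1)k^n$ is divisible by $k^{n+1}$. This defines $\psi$ on $[1,k^h]$.

In the same way, work backwards from $\psi(3k^h-1)=x'$ through the points $3k^h-k^n$ to define $\psi$ on $[2k^h,3k^h-1]$. The values $\psi(k^h)$ and $\psi(2k^h)$ are divisible by $k^h$, and their difference lies between $2k\cdot k^h$ and $M'k^h$. Interpolate linearly between them.

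If $n\leq h$ and $k^n\mid t$, then $t$ lies in a linear piece whose endpoints, and the values at those endpoints, are divisible by $k^n$. The slope is an integer, so $k^n\mid\psi(t)$.
\end{claimproof}

Choose $d$ with $k^d\geq(8k+2)M$, and put $M'=Mk^d$. Let $I$ be a maximal good block that is an $m$-block with $m\geq d$, and put $h=m-d$. Let $(x,y)$ and $(x',y')$ be the first and last points of the chain with second coordinate in $I$. Then
\[
k^m-2M\leq y'-y\leq k^m,\qquad (y'-y)/M\leq x'-x\leq M(y'-y).
\]
So Claim~\ref{clm:param} applies to both coordinates and gives maps $\psi_1,\psi_2$. Replace the part of the chain from $(x,y)$ to $(x',y')$ by the points $(\psi_1(t),\psi_2(t))$. Every colour of $\alpha$ on $[x,x')$ occurs in $\beta$ on $I$, and hence on every subinterval of $I$ of length $2k$. Making this replacement for all such $I$ therefore gives an $M'$-chain.

Call a point of the new chain an \emph{$n$-point} if both its coordinates are divisible by $k^n$.

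\begin{claim}\label{clm:dense}
There is a constant $N$ such that, for every $n$, there are infinitely many $n$-points and consecutive ones differ by at most $Nk^n$ in each coordinate.
\end{claim}

\begin{claimproof}
Choose $d'\geq d$ with $k^{d'}\geq2M+M'$. Any $(n+d'+1)$-block contains a good $(n+d')$-block $I'$. This lies in a maximal good block $I$ with $h\geq n$. With $y,y'$ as above, $I'\cap[y,y']$ has at least $k^{n+d'}-2M\geq M'k^n$ positions. So $\psi_2(t)\in I'$ for at least $k^n$ consecutive values of $t$. One of these is divisible by $k^n$ and gives an $n$-point.

The origin is also an $n$-point. Hence consecutive $n$-points differ by at most $2k^{n+d'+1}$ in the second coordinate, and by at most $M'$ times this in the first.
\end{claimproof}

\noindent\textbf{A self-similar chain.}
If $k^n(x,y)$ and $k^n(x',y')$ are consecutive $n$-points, call the pair of words $(\mathbf a[x,x'),\mathbf b[y,y'))$ an \emph{$n$-tile}. Let $W_n$ be the set of $n$-tiles, and let $\tau_n$ be the one starting at the origin. All the words involved are non-empty and have length at most $N$. So there are $n<n'$ with $W_n=W_{n'}$ and $\tau_n=\tau_{n'}$. Put $W=W_n$ and $K=k^{n'-n}$.

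Every $n'$-point is an $n$-point. Thus, for each $\tau\in W$, applying $\sigma^{n'-n}$ to both words of $\tau$ gives a coordinatewise concatenation of tiles from $W$. Fix one such factorisation $\eta(\tau)\in W^+$. For $\tau_n$, take the factorisation at the origin, which begins with $\tau_n$ and has at least two tiles. Iterating the morphism $\eta$ on $\tau_n$ gives an infinite sequence of tiles fixed by $\eta$. Its concatenation is $(\mathbf a,\mathbf b)$, because the words of $\tau_n$ are prefixes of these fixed points of $\sigma$.

Let $E_\tau\subseteq\N^2$ be the set of pairs of positions at which the tile $\tau$ starts in this sequence. If $\tau$ starts at $(x,y)$, then the tiles in its image under $\eta$ start at points $K(x,y)+(i,j)$, with offsets $(i,j)$ determined by $\eta(\tau)$. Every occurrence of a tile is reached from the first one by finitely many such steps. Consider the finite automaton with state set $W$, initial state $\tau_n$, and these steps as transitions, labelled by their offsets. Then $E_\tau$ is the set of base-$K$ values of the inputs that lead to $\tau$. So $E_\tau$ is recognisable.

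Each $\tau=(u,v)\in W$ comes from a segment of a chain, so every colour of $\sigma^n(u)$ occurs in $\sigma^n(v)$. Fix a colour-preserving map $f_\tau$ from the positions of $\sigma^n(u)$ to those of $\sigma^n(v)$, and define
\[
f(k^nx+i)=k^ny+f_\tau(i)\qquad\text{for $(x,y)\in E_\tau$ and $0\leq i<k^n|u|$.}
\]
The starting points of the tiles, multiplied by $k^n$, form an $Nk^n$-chain, and $f$ respects its intervals. Hence $f$ is a colour-preserving quasi-isometry. Its graph is a finite union of affine images of the sets $E_\tau$, so $f$ is automatic.
\end{proof}

Since $\Sigma^*$ has exponential growth, Theorem~\ref{thm:auto} gives a negative answer to the question in \cite{CGJLSW}.

\section{Conclusions and Future Investigations}

This paper classified the spectra of quasi-isometric pairs of hyperbolic groups. They are those of the non-empty $\Pi^0_1$ subsets of $\{0,1\}^\omega$, and all of them occur with one group fixed. Thus hyperbolicity places no restriction on the spectrum beyond the one imposed by a solvable word problem. For automatic colourings of $\Sigma^*$ the situation is the opposite, since a finite automaton always suffices.

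Our groups have boundaries containing $2$-spheres, and the proof depends on these. We do not know whether quasi-isometric hyperbolic groups with one-dimensional boundary always admit a recursive quasi-isometry.

For strings, Theorem~\ref{thm:auto} shows that $\leq_{qi}$ is recursively enumerable on automatic colourings of $\Sigma^*$, as one can search for an automatic reduction and its constant. We do not know whether it is decidable. It also remains to classify the domains of exponential growth over which the theorem holds, and to determine whether a reduction between automatic colourings of an arbitrary regular domain can always be made recursive.

\end{document}
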